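\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pr}{\mathsf{p}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[Hearing the shape of a domain with a stable process]{The trace of a typical symmetric stable process of small index determines the domain}
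\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kac's question, whether the Dirichlet eigenvalues determine the domain, is answered affirmatively for typical symmetric $\alpha$-stable processes of small index. For $d\ge3$ and $\alpha<1/5$, the eigenvalues of one such process determine every bounded smooth domain in $\Rd$ among all such domains, up to translation and reflection in a point. For $\alpha<1/2$ the same holds in the class of all bounded convex planar domains. For $\alpha<1$ it holds in the class of smooth convex domains of positive curvature, in any dimension. ``Typical'' refers to Baire category of the angular density of the jumps. No genericity, symmetry or analyticity is required of the domains.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Fix $d\ge2$ and $0<\alpha<2$. Let $\cS$ be the set of even, nonnegative, nonzero functions $\mu\in L^1(S^{d-1})$, with the $L^1$ metric. Each $\mu\in\cS$ defines a symmetric $\alpha$-stable process $X_t$ in $\Rd$ through $\E^0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where
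\begin{equation}\label{psi}
\psi(\xi)=\int_{\Rd}(1-\cos\xi\cdot x)\,\frac{\mu(x/|x|)}{|x|^{d+\alpha}}\,dx
=c_\alpha\int_{S^{d-1}}|\xi\cdot\theta|^\alpha\mu(\theta)\,d\theta .
\end{equation}
We identify the spectral density $\mu$, the exponent $\psi$ and the process, and write $\psi\in\cS$. A constant $\mu$ gives the isotropic process, generated by a multiple of the fractional Laplacian. In all cases $\psi(\xi)$ is comparable to $|\xi|^\alpha$, so $X_t$ has a bounded continuous density $p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x)$.

Let $D$ be a nonempty bounded open set and $\tau_D$ the exit time from $D$. The process killed at $\tau_D$ has the transition density
\begin{equation}\label{hunt}
p_D(t,x,y)=p_t(y-x)-\E^x\big[\tau_D<t;\ p_{t-\tau_D}(y-X_{\tau_D})\big].
\end{equation}
Its Dirichlet form is the closure of $(2\pi)^{-d}\int\psi|\hat u|^2$, $u\in C_c^\infty(D)$. The eigenvalues $\lambda_1\le\lambda_2\le\cdots$ of this form, listed with multiplicity, carry the same information as the trace
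\begin{equation}\label{trace}
Z_D(t)=Z_D^\psi(t)=\sum_{j}e^{-\lambda_jt}=\int_Dp_D(t,x,x)\,dx\le p_t(0)|D| .
\end{equation}
Two sets with the same trace are called \emph{isospectral}.

Much work has gone into reading the geometry of $D$ from $Z_D$ when the process is isotropic. Blumenthal and Getoor \cite{BG} found the volume in the leading term as $t\to0$. Ba\~nuelos and Kulczycki \cite{BK} found the surface area in the next term for smooth domains. Ba\~nuelos, Kulczycki and Siudeja \cite{BKS}, whose paper is our starting point, proved for Lipschitz domains that
\begin{equation}\label{twoterm}
t^{d/\alpha}Z_D(t)=C_1|D|-C_2\,\mathcal H^{d-1}(\partial D)\,t^{1/\alpha}+o(t^{1/\alpha}),
\end{equation}
as Brown \cite{Br} had done for Brownian motion. The same two quantities appear in the asymptotics of eigenvalue sums \cite{FG} and, under a hypothesis on billiard trajectories, of the counting function \cite{Iv}.

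Behind these results stands the question of Kac \cite{Ka}: do the eigenvalues determine $D$ itself? For Brownian motion they do not. There are counterexamples among planar polygons \cite{GWW} and among convex domains in dimensions $d\ge4$ \cite{GW}. Among smooth domains, and among convex planar domains, the question is to our knowledge open. The positive results concern special domains, such as analytic domains with a symmetry \cite{Ze} or ellipses of small eccentricity \cite{HZ}.

We show that for most stable processes of small index the answer is positive for every domain in these classes: smooth domains when $d\ge3$, and convex domains when $d=2$. The space $\cS$ is an open subset of a complete metric space, hence a Baire space. A statement is said to hold for a \emph{typical} process if it holds for all $\psi$ outside a set of first category in $\cS$. The sets $D$, $a+D$ and $a-D$ are isospectral for every $\psi$, so the conclusion below cannot be improved. Domains need not be connected.

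\begin{theorem}\label{main}
Let $d\ge3$ and $0<\alpha<1/5$. A typical symmetric $\alpha$-stable process in $\Rd$ has the following property. If two bounded open sets $D,D'$ with $C^4$ boundaries are isospectral, then $D'=a+D$ or $D'=a-D$ for some $a\in\Rd$.
\end{theorem}

The exceptional set of processes does not depend on the domains. A single operator separates all of them at once.

In a wider range of $\alpha$, and also in the plane, the trace determines the \emph{covariogram} $g_D(z)=|D\cap(D+z)|$.

\begin{theorem}\label{cov}
Let $d\ge2$ and $0<\alpha<1$. For a typical symmetric $\alpha$-stable process, any two isospectral bounded open sets $D,D'$ satisfy $g_D=g_{D'}$, provided that
\begin{enumerate}
\item[(a)] both have $C^4$ boundary, or
\item[(b)] both are convex and $\alpha<1/2$.
\end{enumerate}
\end{theorem}

The following convex bodies are known to be determined by their covariogram among all convex bodies, up to translation and reflection in a point: every planar body \cite{AB}, every polytope in $\mathbb R^3$ \cite{Bi1}, and, in each dimension, all bodies outside a set of first category \cite{GSW}. Bodies with $C^\infty$ boundary of positive Gauss curvature are determined within their own class in every dimension \cite{Bi2}. Combining these results with Theorem \ref{cov} gives the next statement.

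\begin{corollary}\label{convex}
For a typical symmetric $\alpha$-stable process, the eigenvalues determine, up to translation and reflection in a point,
\begin{enumerate}
\item[(i)] every bounded convex planar domain among all such domains, if $\alpha<1/2$;
\item[(ii)] every convex polytope in $\mathbb R^3$, and a residual set of convex bodies in $\Rd$, among all convex bodies, if $\alpha<1/2$;
\item[(iii)] every $C^\infty$ convex body of positive curvature in $\Rd$, $d\ge2$, among all such bodies, if $\alpha<1$.
\end{enumerate}
\end{corollary}

Typical processes are dense, so for every $\varepsilon>0$ these results apply to processes with $|\xi|^\alpha\le\psi(\xi)\le(1+\varepsilon)|\xi|^\alpha$. They do not apply to the isotropic process itself, for which Kac's question is not settled here. Nothing is proved for $\alpha\ge1$ or for general Lipschitz domains, and the bound $1/5$ is probably not optimal.

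The idea of the proof is as follows. Put $r=t^{1/\alpha}$. The quantity $r^dZ_D(t)$ measures the loops of duration $t$ that stay in $D$. Most loops have size about $r$ and see only the local geometry of $\partial D$; they produce \eqref{twoterm}. A loop may also make $n$ jumps of size one, at a cost $r^{n\alpha}$. Closing it normally costs a further factor $r^d$. If the jumps lie within an angle $r$ of a $k$-dimensional subspace, closing costs only $r^k$. This is also the reason why stable densities with singular spectral measure decay slowly in some directions \cite{PT,Wa}.

A typical $\mu$ has concentrations of this kind at arbitrarily small angles. Loops shaped like segments then contribute terms of order $r^{1+2\alpha}$, and triangular loops contribute terms of order $r^{2+3\alpha}$, up to arbitrarily slowly decreasing factors. The small loops contribute a polynomial in $r$, which a finite difference removes, and an error. The error is of order $r^2$ for convex domains and nearly $r^3$ for smooth ones. For small $\alpha$ the long loops are therefore visible, and they record the measure of the set of translates of a segment or a triangle whose vertices lie in $D$.

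\section{Preliminaries}

From now on $0<\alpha<1$. The letters $c,C$ denote positive constants that may change from line to line, and $d_H$ is the Hausdorff distance between nonempty compact sets.

We call $\psi$ \emph{elementary} if
\begin{equation}\label{elem}
\psi(\xi)=\sum_{j\in J}\epsilon_j\langle Q_j\xi,\xi\rangle^{\alpha/2},
\end{equation}
where $J$ is finite, $\epsilon_j>0$, and the matrices $Q_j$ are positive definite. The function $\langle Q\xi,\xi\rangle^{\alpha/2}$ is the exponent of the image of the isotropic process under $Q^{1/2}$. Its spectral density is
\[
\mu_Q(\theta)=c\,(\det Q)^{-1/2}\langle Q^{-1}\theta,\theta\rangle^{-(d+\alpha)/2}.
\]
Integrating \eqref{psi} over the sphere gives
\begin{equation}\label{norm}
\|\mu_Q\|_1=c\int_{S^{d-1}}\langle Q\xi,\xi\rangle^{\alpha/2}d\xi\le C\|Q\|^{\alpha/2}.
\end{equation}

\begin{lemma}\label{dense}
Elementary exponents are dense in $\cS$. Moreover, for fixed $t,M>0$,
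\[
\sup_{|D|\le M}\big|Z_D^{\psi'}(t)-Z_D^{\psi}(t)\big|\to0\qquad\text{as }\psi'\to\psi\text{ in }\cS .
\]
\end{lemma}

\begin{proof}
For a unit vector $\omega$ let $Q=\omega\omega^T+\eta^2(I-\omega\omega^T)$. Then $\mu_Q(\theta)$ is a continuous function of $|\theta\cdot\omega|$. As $\eta\to0$ it is $O(\eta^{1+\alpha})$ away from $\pm\omega$, and by \eqref{norm} its integral has a positive limit. After normalization these kernels form an approximate identity for even functions on the sphere. Convolve a continuous $\mu\in\cS$ with them and replace the integral in $\omega$ by a Riemann sum. This proves the first claim.

If $\psi'$ is close to $\psi$, then $(1+\delta)^{-1}\psi\le\psi'\le(1+\delta)\psi$ with $\delta$ small. By the min--max principle, $Z_D^{\psi'}(t)$ lies between $Z_D^\psi((1+\delta)t)$ and $Z_D^\psi(t/(1+\delta))$. The second claim follows, because $|\partial_tZ_D^\psi(t)|\le2t^{-1}Z_D^\psi(t/2)\le2t^{-1}p_{t/2}(0)M$ by \eqref{trace}.
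\end{proof}

The loops of an elementary process are conditionally Gaussian. Let $\gamma(dx)=c\,x^{-1-\alpha/2}dx$ on $(0,\infty)$, with $c$ chosen so that $\int(1-e^{-\lambda x})\gamma(dx)=\lambda^{\alpha/2}$. For $\psi$ as in \eqref{elem}, let $\Pi$ be a Poisson process on $(0,1)\times(0,\infty)\times J$ with intensity $\epsilon_j\,dt\,\gamma(dx)$. An atom $a=(t_a,x_a,j_a)$ has a time, a size and a type. Since $\alpha<1$, we have $\sum_a\sqrt{x_a}<\infty$ almost surely. Attach independent standard Gaussian vectors $N_a$ to the atoms and put
\begin{equation}\label{loop}
C_a=x_aQ_{j_a},\qquad \Sigma=\sum_aC_a,\qquad z_a=(2C_a)^{1/2}N_a,\qquad
\hat z_a=z_a-C_a\Sigma^{-1}\sum_{a'}z_{a'} .
\end{equation}
Then $X_t=\sum_{t_a\le t}z_a$, $0\le t\le1$, is the process with exponent $\psi$, and $b_t=\sum_{t_a\le t}\hat z_a$ is a loop based at $0$. Let $\cR$ be the closure of the range of $b$. Given $\Pi$, the vector $\hat z_a$ is centered Gaussian with covariance
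\begin{equation}\label{covbound}
2(C_a-C_a\Sigma^{-1}C_a)\le 2C_a .
\end{equation}

For a nonempty compact set $B$ write
\[
D\ominus B=\{x:\ x+B\subset D\},\qquad V_D(B)=\tfrac12\big(|D\ominus B|+|D\ominus(-B)|\big).
\]
The function $V_D$ is lower semicontinuous, hence Borel. It is invariant under translations of $B$ and under $B\mapsto-B$. Formulas of the following kind go back to Kac \cite{Ka0}.

\begin{lemma}\label{loopformula}
For elementary $\psi$ and all $r>0$,
\[
r^dZ_D(r^\alpha)=(4\pi)^{-d/2}\,\E\big[(\det\Sigma)^{-1/2}V_D(r\cR)\big].
\]
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Given $\Pi$, the vector $X_1$ has a Gaussian density $G_\Sigma$ with $G_\Sigma(0)=(4\pi)^{-d/2}(\det\Sigma)^{-1/2}$, and it is independent of $b$. Also $X_t=b_t+\Sigma_t\Sigma^{-1}X_1$, where $\Sigma_t=\sum_{t_a\le t}C_a$.

Let $s<1$, and let $f$ be a bounded continuous function of finitely many values of a path on $[0,s]$. The functions
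\[
y\mapsto\E\big[f(X)p_{1-s}(y-X_s)\big],\qquad
y\mapsto\E\big[G_\Sigma(y)f(b+\Sigma_{\cdot}\Sigma^{-1}y)\big]
\]
are continuous densities of the same measure $\E[f(X);X_1\in dy]$, so they agree at $y=0$. Thus under the measure $G_\Sigma(0)\,d\PP$, the path $b|_{[0,s]}$ has the law of $X|_{[0,s]}$ weighted by $p_{1-s}(X_s)$. Apply the strong Markov property at the exit time, let $s\uparrow1$, and compare with \eqref{hunt}. This gives
\[
p_D(1,x,x)=\E\big[G_\Sigma(0);\ x+b_t\in D\text{ for all }t\in[0,1]\big].
\]
By quasi-left-continuity of $X$, this event differs from $\{x+\cR\subset D\}$ by a null set. Integrate in $x$ and use that $\cR$ and $-\cR$ have the same law given $\Pi$.
\end{proof}

We turn to the geometry of $V_D$. The finite difference
\[
\Theta G(B)=\sum_{i=0}^3c_iG(2^iB),\qquad(c_0,c_1,c_2,c_3)=(-8,14,-7,1),
\]
vanishes whenever $s\mapsto G(sB)$ is a polynomial of degree at most two.

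\begin{definition}
A bounded open set $D$ has \emph{order} $q$ if there is a constant $C$ such that $|\{x\in\Rd:\dist(x,\partial D)\le s\}|\le Cs$ for $0<s\le1$, and
\[
|\Theta V_D(B)|\le C(\diam B)^q\quad\text{for every nonempty compact }B .
\]
\end{definition}

\begin{lemma}\label{order}
A bounded convex open set has order $2$. A bounded open set with $C^4$ boundary has order $q$ for every $q\in(0,3)$.
\end{lemma}

\begin{proof}
The bound on the neighborhoods of $\partial D$ is standard in both cases. Since $V_D$ is bounded, it suffices to consider sets $B$ of small diameter that contain $0$.

\emph{Convex sets} (compare Matheron \cite{Ma}). We may replace $B$ by its convex hull and assume that $D$ contains the ball of radius $\rho$ about $0$. Let $r=\diam B<\rho$. For a convex set $K$ let $S(K,B)=\frac{d}{ds}|K+sB|\big|_{s=0^+}$, which is $d$ times a mixed volume. It is homogeneous of degree one in $B$, and continuous, monotone and homogeneous of degree $d-1$ in $K$. The convex set $L=D\ominus B$ contains $(1-r/\rho)D$, and $L+B\subset D$. Hence
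\[
|D|\ge|L|+S(L,B)\ge|L|+(1-r/\rho)^{d-1}S(D,B)\ge|L|+S(D,B)-Cr^2 .
\]

For the reverse bound, let $P\subset D$ be a closed convex polytope with facets $P_i$ and outer normals $u_i$. Choose $v_i\in B$ maximizing $v\cdot u_i$. If $x\in P\setminus(P\ominus B)$, take the largest $\tau\in[0,1)$ with $x+\tau B\subset P$. Then $x+\tau v_i\in P_i$ for some $i$. So $P\setminus(P\ominus B)$ is covered by the prisms $P_i-[0,1]v_i$, whose volumes add up to $S(P,B)$. Letting $P\uparrow D$ gives $|L|\ge|D|-S(D,B)$. Therefore $|D\ominus B|=|D|-S(D,B)+O(r^2)$, and $\Theta$ annihilates the first two terms.

\emph{Sets with $C^4$ boundary.} Let $0\in B$, $\diam B\le1$, and let $r$ be small. We show that on $[0,8r]$ the function $s\mapsto|D\ominus sB|$ is within $Cr^3\log(1/r)$ of a quadratic polynomial, with $C$ independent of $B$. The polynomial may depend on $r$. This implies the claim.

Let $\varrho$ be the signed distance to $\partial D$, negative in $D$. It is $C^4$ near $\partial D$. For $y\in\partial D$ put $\nu=\nabla\varrho(y)$ and $A=\nabla^2\varrho(y)$, so that $A\nu=0$. Define
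\[
f_v(s,y)=\nu\cdot v+\tfrac s2\langle Av,v\rangle,\qquad w(s,y)=\max_{v\in B}f_v(s,y).
\]
For $0\le\tau\le2s$, Taylor's formula gives $\varrho(y-\tau\nu+sv)=-\tau+sf_v(s,y)+O(s^3)$. Points of $D$ farther than $s$ from the boundary belong to $D\ominus sB$. In the coordinates $x=y-\tau\nu$ the volume element is $(1-\tau\tr A+O(\tau^2))\,d\tau\,dy$. Consequently
\begin{equation}\label{tube}
|D|-|D\ominus sB|=s\int_{\partial D}w(s,y)\,dy-\frac{s^2}2\int_{\partial D}w(0,y)^2\tr A\,dy+O(s^3).
\end{equation}
It remains to show that $\int_{\partial D}w(s,y)\,dy$ is within $Cr^2\log(1/r)$ of an affine function on $[0,8r]$.

Let $B_0\subset B$ be an $r^2$-net with at most $Cr^{-2d}$ points, and put
\[
\tilde w=r^2\log\sum_{v\in B_0}e^{f_v/r^2}.
\]
Then $|\tilde w-w|\le Cr^2\log(1/r)$. Denote by $\langle\cdot\rangle$ and $\Var$ the mean and variance over $v\in B_0$ with weights proportional to $e^{f_v/r^2}$. Let $\nabla_y$ and $\Delta_y$ be the gradient and the Laplace--Beltrami operator of $\partial D$. Since $f_v$ is affine in $s$,
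\[
\partial_s^2\tilde w=r^{-2}\Var(\partial_sf_v),\qquad
\Delta_y\tilde w=\langle\Delta_yf_v\rangle+r^{-2}\Var(\nabla_yf_v).
\]
Here $|\Delta_yf_v|\le C$ and $\nabla_yf_v=Av+O(s)$. Thus for $v,v'\in B$,
\[
|\partial_sf_v-\partial_sf_{v'}|=\tfrac12|\langle A(v-v'),v+v'\rangle|\le|Av-Av'|\le|\nabla_yf_v-\nabla_yf_{v'}|+Cs .
\]
It follows that $\Var(\partial_sf_v)\le2\Var(\nabla_yf_v)+Cs^2$, and so
\[
0\le\partial_s^2\tilde w\le2\Delta_y\tilde w+C\qquad\text{for }0\le s\le8r .
\]
The integral of $\Delta_y\tilde w$ over the closed manifold $\partial D$ is zero. Hence the second derivative of $s\mapsto\int_{\partial D}\tilde w\,dy$ is bounded on $[0,8r]$, which completes the proof.
\end{proof}

Loops with two long jumps and loops with three will be treated together. Call $(n,q)$ \emph{admissible} if
\[
n=2\ \text{ and }\ q>1+2\alpha,\qquad\text{or}\qquad n=3,\ d\ge3\ \text{ and }\ q>\frac{2+2\alpha}{1-\alpha}.
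\]
We always write $k=n-1$. In both cases $k<d$ and $q>k+n\alpha$.

Let $\cF(n,q,M)$ be the class of Borel functions $F$ on nonempty compact sets that are invariant under translations and under $B\mapsto-B$, and satisfy
\begin{align}
&|F(B)|\le M\min\{1,(\diam B)^q\},\label{F1}\\
&|F(B)-F(B')|\le M\,d_H(B,B')\quad\text{if }\#B'\le3,\label{F2}\\
&F(B)=0\quad\text{if }\#B<n.\label{F3}
\end{align}
Let $\cP(n,q,M)$ be the set of pairs $(D,D')$ of bounded open sets of volume at most $M$ such that
\[
F_{D,D'}:=\Theta(V_D-V_{D'})\in\cF(n,q,M).
\]

\begin{lemma}\label{pairs}
If $D$ and $D'$ have order $q$, then $(D,D')\in\cP(2,q,M)$ for some integer $M$. If also $g_D=g_{D'}$, then $(D,D')\in\cP(3,q,M)$.
\end{lemma}

\begin{proof}
Property \eqref{F1} follows from the definition of order, and it implies \eqref{F3} for $n=2$. If $d_H(B,B')\le s$ and $x$ belongs to exactly one of $D\ominus B$ and $D\ominus B'$, then some point of $x+B'$ lies within $s$ of $\partial D$. When $\#B'\le3$ and $s\le1$, such $x$ form a set of measure at most $3Cs$. This gives \eqref{F2}. Finally $V_D(\{0,z\})=g_D(z)$, which gives \eqref{F3} for $n=3$.
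\end{proof}

Let $W=\{x\in\mathbb R^n:\ x_1>\dots>x_n>0\}$, and for $x\in W$ put
\[
\beta(x)=\min\{1,x_2^{q/2}\}\quad(n=2),\qquad
\beta(x)=\min\{1,x_2^{q/2},x_3^{1/2}\}\quad(n=3).
\]

\begin{lemma}\label{integrable}
If $(n,q)$ is admissible, then $\int_W(x_1\cdots x_k)^{-1/2}\beta(x)\,\gamma^{\otimes n}(dx)<\infty$.
\end{lemma}

\begin{proof}
We have $\int_{x_2}^\infty x_1^{-1/2}\gamma(dx_1)=c\,x_2^{-(1+\alpha)/2}$. For $n=2$ what remains is a multiple of
\[
\int_0^\infty\min\{1,x_2^{q/2}\}\,x_2^{-3/2-\alpha}\,dx_2 ,
\]
which is finite because $q>1+2\alpha$. For $n=3$ we also use $\int_0^\infty\min\{\lambda,x_3^{1/2}\}\gamma(dx_3)=c\lambda^{1-\alpha}$. This leaves
\[
\int_0^\infty\min\{1,x_2^{q(1-\alpha)/2}\}\,x_2^{-2-\alpha}\,dx_2 ,
\]
which is finite because $q(1-\alpha)>2+2\alpha$.
\end{proof}

We end this section by defining the contribution of the long loops. Let $E\subset\Rd$ be a subspace of dimension $k$, with orthogonal projection $P_E$. Let $C_1,\dots,C_n$ be nonnegative operators on $E$ with invertible sum. Define $\hat z_1,\dots,\hat z_n\in E$ from them as in \eqref{loop}, and put
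\[
\Phi(C_1,\dots,C_n;F)={\det}_E\Big(\sum_iC_i\Big)^{-1/2}\;
\E\,F\big(\{0,\hat z_1,\dots,\hat z_1+\dots+\hat z_{k}\}\big).
\]
Permuting the edges of a closed polygon with at most three edges changes its vertex set by a translation or a point reflection. So $\Phi$ is symmetric in $C_1,\dots,C_n$ for $F\in\cF(n,q,M)$.

The vertex set has diameter at most $|\hat z_2|+\dots+|\hat z_n|$. For $n=3$ it is within $|\hat z_3|$ of a set of at most two points. Suppose that $x\in W$, $\|C_i\|\le Cx_i$ and $\det_E\sum C_i\ge c\,x_1\cdots x_k$. Then \eqref{covbound} and \eqref{F1}--\eqref{F3} give
\begin{equation}\label{Phibound}
|\Phi(C_1,\dots,C_n;F)|\le CM\,(x_1\cdots x_k)^{-1/2}\beta(x).
\end{equation}

A \emph{probe} $\pr$ consists of such a subspace $E$, positive definite operators $R_1,\dots,R_n$ on $E$, and weights $\epsilon_1,\dots,\epsilon_n>0$. For $\psi\in\cS$ and $s\ge0$ let
\begin{equation}\label{h}
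h_\psi(s)=\pi^{-(d-k)/2}\int_{E^\perp}e^{-\psi(\xi)-s|\xi|^2}\,d\xi .
\end{equation}
Since $k<d$, we have $0<h_\psi(s)\le C\min\{1,s^{-1/2}\}$. Define
\begin{multline}\label{Lambda}
\Lambda_\pr(\psi,F)=\frac1{n!}\sum_{j\in\{1,\dots,n\}^n}\epsilon_{j_1}\cdots\epsilon_{j_n}\\
\times\int_{(0,\infty)^n}h_\psi(x_1+\dots+x_n)\,\Phi(x_1R_{j_1},\dots,x_nR_{j_n};F)\,\gamma^{\otimes n}(dx).
\end{multline}
For admissible $(n,q)$ the integrals converge absolutely, by \eqref{Phibound} and Lemma \ref{integrable}. If $\psi'\to\psi$ in $\cS$, then $h_{\psi'}\to h_\psi$ uniformly. Hence
\begin{equation}\label{Lcont}
\sup_{F\in\cF(n,q,M)}|\Lambda_\pr(\psi',F)-\Lambda_\pr(\psi,F)|\to0\qquad\text{as }\psi'\to\psi .
\end{equation}

\section{Proof of main results}

The argument rests on the following limit theorem. It describes what happens when we add to a process a component whose jumps are concentrated within an angle $\eta$ of $E$. Its proof is given at the end of the section.

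\begin{proposition}\label{limit}
Let $(n,q)$ be admissible, let $\psi_0$ be elementary, and let $\pr$ be a probe. For $0<\eta\le1$ put
\begin{equation}\label{psieta}
\psi_\eta(\xi)=\psi_0(\xi)+\sum_{j=1}^n\epsilon_j\big\langle(R_j\oplus\eta^2I_{E^\perp})\xi,\xi\big\rangle^{\alpha/2},
\end{equation}
and let $\Sigma$ and $\cR$ be associated with $\psi_\eta$ by \eqref{loop}. Then, uniformly in $F\in\cF(n,q,M)$,
\[
\lim_{\eta\to0}\ \eta^{-k-n\alpha}\,\E\big[(\det\Sigma)^{-1/2}F(\eta\cR)\big]=\Lambda_\pr(\psi_0,F).
\]
\end{proposition}

We first deduce that, for a typical process, isospectral pairs are annihilated by $\Lambda_\pr$.

\begin{lemma}\label{baire}
Fix an admissible $(n,q)$, a probe $\pr$, and $M,\varepsilon>0$. Let $\cN$ be the set of $\psi\in\cS$ for which some pair $(D,D')\in\cP(n,q,M)$ is isospectral and satisfies $|\Lambda_\pr(\psi,F_{D,D'})|\ge\varepsilon$. Then $\cN$ is nowhere dense.
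\end{lemma}

\begin{proof}
Let $\cO\subset\cS$ be open and nonempty. Choose an elementary $\psi_0\in\cO$. By \eqref{Lcont} we may shrink $\cO$ to a neighborhood of $\psi_0$ on which
\begin{equation}\label{b1}
|\Lambda_\pr(\psi,F)-\Lambda_\pr(\psi_0,F)|<\varepsilon/2\qquad\text{for all }F\in\cF(n,q,M).
\end{equation}
Form $\psi_\eta$ as in \eqref{psieta}, but with the weights $\tau\epsilon_j$. By \eqref{norm} we can fix $\tau>0$ so small that $\psi_\eta\in\cO$ for all $\eta\in(0,1]$. This change of weights multiplies $\Lambda_\pr$ by $\tau^n$.

Put
\[
T(\psi,\eta;D,D')=(4\pi)^{d/2}\tau^{-n}\eta^{-k-n\alpha}\sum_{i=0}^3c_i\,(2^i\eta)^d\,\big(Z_D^\psi-Z_{D'}^\psi\big)\big((2^i\eta)^\alpha\big).
\]
By Lemma \ref{loopformula} and Proposition \ref{limit}, we can fix $\eta$ such that
\[
|T(\psi_\eta,\eta;D,D')-\Lambda_\pr(\psi_0,F_{D,D'})|<\varepsilon/4
\qquad\text{for all }(D,D')\in\cP(n,q,M).
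\]
Now $T$ involves the traces at four fixed times only. By Lemma \ref{dense} there is a neighborhood $\cO'\subset\cO$ of $\psi_\eta$ such that
\begin{equation}\label{b2}
|T(\psi,\eta;D,D')-\Lambda_\pr(\psi_0,F_{D,D'})|<\varepsilon/2
\end{equation}
for all $\psi\in\cO'$ and all these pairs. If a pair is isospectral for some $\psi\in\cO'$, then $T(\psi,\eta;D,D')=0$. In that case \eqref{b1} and \eqref{b2} give $|\Lambda_\pr(\psi,F_{D,D'})|<\varepsilon$. Thus $\cO'\cap\cN=\emptyset$.
\end{proof}

Next we show that countably many probes suffice to recover $F$ on segments and triangles. Take $e_1,\dots,e_n\in\mathbb Q^d$ with $e_1+\dots+e_n=0$, spanning a subspace $E$ of dimension $k$. Call a probe \emph{rational} if, for some such vectors,
\begin{equation}\label{rational}
R_j=u^2(e_je_j^T+\delta P_E),\qquad u,\delta,\epsilon_1,\dots,\epsilon_n\in\mathbb Q\cap(0,\infty).
\end{equation}

\begin{lemma}\label{inject}
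Let $(n,q)$ be admissible, $\psi\in\cS$ and $F\in\cF(n,q,M)$. If $\Lambda_\pr(\psi,F)=0$ for every rational probe, then $F(B)=0$ whenever $\#B\le n$.
\end{lemma}

\begin{proof}
Fix $e_1,\dots,e_n$, $u$ and $\delta$ as in \eqref{rational}. The expression \eqref{Lambda} is a polynomial in the weights that vanishes at all positive rational points, so it is the zero polynomial. By the symmetry of $\Phi$, the coefficient of $\epsilon_1\cdots\epsilon_n$ gives
\begin{equation}\label{polar}
\int_{(0,\infty)^n}h_\psi(x_1+\dots+x_n)\,\Phi(x_1R_1,\dots,x_nR_n;F)\,\gamma^{\otimes n}(dx)=0 .
\end{equation}
By the Cauchy--Binet formula, $\det_E\sum_ix_ie_ie_i^T=c\,\omega(x)$, where $\omega(x)=\sum_i\prod_{l\ne i}x_l$. Thus \eqref{Phibound} holds uniformly for $0\le\delta\le1$, for each ordering of the $x_i$. By \eqref{F2} and dominated convergence, \eqref{polar} remains true for $\delta=0$.

When $\delta=0$ we have $z_i=u\zeta_ie_i$, where the $\zeta_i$ are independent centered Gaussian numbers of variance $2x_i$. The vector $(\hat z_i)$ has the law of $(z_i)$ conditioned on $\sum z_i=0$, that is, on $\zeta_1=\dots=\zeta_n$. So $\hat z_i=u\zeta e_i$, with $\zeta$ centered Gaussian of variance $2/\sum_ix_i^{-1}$. Put
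\[
B_e=\{0,e_1,\dots,e_1+\dots+e_k\},\qquad f(s)=F(sB_e).
\]
Then \eqref{polar} becomes
\begin{equation}\label{mellin}
\int_0^\infty f(us)\,\kappa(ds)=0,
\end{equation}
where $\kappa$ is the nonzero positive measure on $(0,\infty)$ given by
\[
\kappa(ds)=\int_{(0,\infty)^n}h_\psi(x_1+\dots+x_n)\,\omega(x)^{-1/2}\,\PP(|\zeta|\in ds)\,\gamma^{\otimes n}(dx).
\]

On $W$ we have $\E|\zeta|^p\le Cx_n^{p/2}$, $\omega(x)\ge x_1\cdots x_k$ and $h_\psi(\sum x_i)\le C\min\{1,x_n^{-1/2}\}$. Integrating $x_1,\dots,x_k$ over $(x_n,\infty)$, we obtain
\[
\int_0^\infty s^p\,\kappa(ds)\le C\int_0^\infty\min\{1,x^{-1/2}\}\,x^{(p-k-n\alpha)/2}\,\frac{dx}x .
\]
This is finite for $p$ in the nonempty interval $k+n\alpha<p<\min\{q,k+n\alpha+1\}$.

The function $f$ is continuous and $|f(s)|\le C\min\{1,s^q\}$. Hence \eqref{mellin} extends by continuity to all $u>0$. Multiply it by $u^{-p-1}$ and integrate. For $p$ in the above interval, Fubini's theorem gives
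\[
\int_0^\infty f(u)u^{-p-1}\,du\cdot\int_0^\infty s^p\,\kappa(ds)=0 .
\]
The second factor is positive. The first is analytic in the strip $0<\operatorname{Re}p<q$, so it vanishes there. By uniqueness for the Mellin transform, $f=0$. Translates of the sets $B_e$ are dense among the sets of at most $n$ points, and \eqref{F2} finishes the proof.
\end{proof}

Let $\cN_*$ be the union of the sets $\cN$ of Lemma \ref{baire} over all admissible $(n,q)$ with $q$ rational, all rational probes, and all positive integers $M$ and $1/\varepsilon$. It is a set of first category. We prove both theorems for every $\psi\in\cS\setminus\cN_*$.

Let $(n,q)$ be admissible with $q$ rational, and let $(D,D')\in\cP(n,q,M)$ be isospectral for such a $\psi$. We claim that
\begin{equation}\label{deck}
V_D(B)=V_{D'}(B)\qquad\text{whenever }\#B\le n .
\end{equation}
Indeed, $\Lambda_\pr(\psi,F_{D,D'})=0$ for all rational probes, by the definition of $\cN_*$. Let $2\le\#B\le n$ and $G(s)=V_D(sB)-V_{D'}(sB)$. Lemma \ref{inject} gives
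\[
8G(s)=14G(2s)-7G(4s)+G(8s),\qquad s>0 .
\]
As the sets are bounded, $G$ vanishes on some half-line $[s_0,\infty)$. The recursion then shows that it vanishes on $[s_0/2,\infty)$, and by induction on $(0,\infty)$. One-point sets follow by continuity. This proves \eqref{deck}.

\begin{proof}[Proof of Theorem \ref{cov}]
In case (a) choose a rational $q$ with $1+2\alpha<q<3$. In case (b) take $q=2$. Then $(2,q)$ is admissible, and $(D,D')\in\cP(2,q,M)$ for some $M$ by Lemmas \ref{order} and \ref{pairs}. Apply \eqref{deck} with $B=\{0,z\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cov}, $g_D=g_{D'}$. Since $\alpha<1/5$, there is a rational $q$ with $(2+2\alpha)/(1-\alpha)<q<3$. Lemmas \ref{order} and \ref{pairs} give $(D,D')\in\cP(3,q,M)$ for some $M$. Hence \eqref{deck} holds with $n=3$.

What remains is a variant of the classical argument that the triple correlation determines a compactly supported function; see \cite{JK}. Let $\phi$ and $\phi'$ be the Fourier transforms of $\mathbf 1_D$ and $\mathbf 1_{D'}$. The Fourier transform of $(y,z)\mapsto|D\ominus\{0,y,z\}|$ is
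\[
H(\xi,\xi')=\phi(\xi)\phi(\xi')\phi(-\xi-\xi').
\]
Define $H'$ from $\phi'$ in the same way. Then \eqref{deck} says that $\operatorname{Re}H=\operatorname{Re}H'$. The equality $g_D=g_{D'}$ says that $|\phi|=|\phi'|$, and so $|H|=|H'|$. Therefore $(H'-H)(H'-\overline H)=0$ on $\mathbb R^{2d}$. Both factors are real analytic, so one of them vanishes identically. Replacing $D$ by $-D$ if necessary, we may assume $H'=H$.

Near the origin, $\chi=\phi'/\phi$ is continuous, has modulus one, and satisfies $\chi(\xi)\chi(\xi')=\chi(\xi+\xi')$. Thus $\phi'(\xi)=e^{-ia\cdot\xi}\phi(\xi)$ near $0$ for some $a\in\Rd$, and everywhere by analyticity. So $D'$ and $a+D$ agree up to a null set. Each of these open sets is the interior of its closure, and hence they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
The set of types of $\psi_\eta$ is the disjoint union $J=J_0\cup\{1,\dots,n\}$, where $J_0$ consists of the types of $\psi_0$. The weights do not depend on $\eta$, so the same Poisson process $\Pi$ serves for all $\eta$. Only the matrices $Q_j=R_j\oplus\eta^2I_{E^\perp}$, $1\le j\le n$, vary. Uniformly in $\eta$,
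\begin{equation}\label{Qbounds}
cP_E\le Q_j\le CI\quad(j\in J),\qquad Q_j\ge cI\quad(j\in J_0).
\end{equation}

\medskip
\noindent\emph{Step 1: the $n$ largest atoms.}
Let $x^*$ be the largest size in $\Pi$. We single out the $n$ atoms of largest size by the multivariate Mecke formula \cite[Theorem 4.4]{LP}, and write their sizes as $\eta^{-2}x_i$. Each such substitution multiplies $\gamma$ by $\eta^\alpha$. We obtain
\begin{multline}\label{mecke}
\eta^{-k-n\alpha}\,\E\big[(\det\Sigma)^{-1/2}F(\eta\cR)\big]\\
=\sum_{j\in J^n}\epsilon_{j_1}\cdots\epsilon_{j_n}\int_{(0,1)^n}dt\int_W\gamma^{\otimes n}(dx)\;
\E\big[w_\eta F(\eta\cR_\eta);\ x^*<\eta^{-2}x_n\big].
\end{multline}
Here $\Sigma_\eta$ and $\cR_\eta$ are built by \eqref{loop} from $\Pi$ together with the $n$ added atoms $(t_i,\eta^{-2}x_i,j_i)$, and $w_\eta=\eta^{-k}(\det\Sigma_\eta)^{-1/2}$. Below, the index $i$ refers to the added atoms and the index $a$ to the atoms of $\Pi$.

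\medskip
\noindent\emph{Step 2: an integrable majorant.}
Let $\sigma$ be the total size of the atoms of $\Pi$ with types in $J_0$. It is a positive stable random variable, so all its negative moments are finite. By \eqref{Qbounds}, $\Sigma_\eta\ge c\sigma I+c\eta^{-2}x_1P_E$. Hence
\begin{equation}\label{wbound}
w_\eta\le Cx_1^{-k/2}\sigma^{-(d-k)/2}\le C(x_1\cdots x_k)^{-1/2}\sigma^{-(d-k)/2}.
\end{equation}

The ratio $L=\sum_a\sqrt{x_a/x^*}$ has moments of all orders, as in Darling \cite{Da}. To see this, note that $Y=(\sum_{j\in J}\epsilon_j)\,\gamma((x^*,\infty))$ is a standard exponential variable. Given $x^*$, the other sizes form a Poisson process on $(0,x^*)$. By scaling,
\[
\E\big[e^{\theta(L-1)}\,\big|\,x^*\big]=e^{c(\theta)Y},\qquad
c(\theta)=\frac\alpha2\int_0^1\big(e^{\theta\sqrt s}-1\big)s^{-1-\alpha/2}\,ds .
\]
Since $\alpha<1$, we have $c(\theta)<1$ for small $\theta>0$, and then $\E e^{\theta L}<\infty$.

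For $1\le l\le n$ put
\[
U_l=\eta\sum_{i>l}|\hat z_i|+\eta\sum_a|\hat z_a| .
\]
The times $t_1,\dots,t_l$ cut the time circle of the loop into $l$ arcs. Along each arc the rescaled loop moves by at most $U_l$. Hence $\diam(\eta\cR_\eta)\le U_1$, and $\eta\cR_\eta$ is within Hausdorff distance $U_2$ of a set of at most two points. By \eqref{F1}--\eqref{F3},
\[
|F(\eta\cR_\eta)|\le M\min\{1,U_1^q\},\qquad\text{and}\qquad|F(\eta\cR_\eta)|\le MU_2\ \text{ if }n=3 .
\]
On the event $\{x^*<\eta^{-2}x_n\}$ we have $\eta\sum_a\sqrt{x_a}\le L\sqrt{x_n}$. By \eqref{covbound} and Minkowski's inequality, on this event
\[
\E[U_l^q\,|\,\Pi]^{1/q}\le C(1+L)\sqrt{x_{l+1}},\qquad1\le l<n .
\]
Together with \eqref{wbound}, this gives
\begin{equation}\label{majorant}
\mathbf 1_{\{x^*<\eta^{-2}x_n\}}\,w_\eta\,\E\big[|F(\eta\cR_\eta)|\,\big|\,\Pi\big]
\le CM\,\sigma^{-(d-k)/2}(1+L)^q\,(x_1\cdots x_k)^{-1/2}\beta(x).
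\end{equation}
The right side does not depend on $\eta$ or $F$. It is integrable, by the Cauchy--Schwarz inequality and Lemma \ref{integrable}.

\medskip
\noindent\emph{Step 3: the pointwise limit.}
Fix $j,t,x,\Pi$ and the Gaussian vectors. The indicator in \eqref{majorant} tends to one. If some $j_i$ belongs to $J_0$, then $\Sigma_\eta\ge c\eta^{-2}x_nI$. In this case $w_\eta\le C\eta^{d-k}x_n^{-d/2}\to0$, because $k<d$.

Suppose now that all $j_i\in\{1,\dots,n\}$. Put
\[
S=\eta I_E\oplus I_{E^\perp},\qquad R=\sum_ix_iR_{j_i},\qquad s=\sum_ix_i .
\]
Let $K$ be the compression to $E^\perp$ of $\sum_{j_a\in J_0}x_aQ_{j_a}$. Since $S(\eta^{-2}x_iQ_{j_i})S=x_i(R_{j_i}\oplus I_{E^\perp})$, we have
\begin{equation}\label{Slimit}
S\Sigma_\eta S\to R\oplus(K+sI_{E^\perp}).
\end{equation}
Therefore
\[
w_\eta=\det(S\Sigma_\eta S)^{-1/2}\to w:={\det}_E(R)^{-1/2}\,{\det}_{E^\perp}(K+sI)^{-1/2}.
\]

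The vectors $Sz_i=\sqrt{2x_i}\,(R_{j_i}^{1/2}\oplus I_{E^\perp})N_i$ do not depend on $\eta$. Their components $y_i=P_ESz_i$ are independent centered Gaussian vectors with covariances $2x_iR_{j_i}$. The sum $\sum_a|z_a|$ stays bounded as $\eta\to0$, and $S\sum_az_a$ converges to a vector of $E^\perp$. Let $z=\sum_iz_i+\sum_az_a$. By \eqref{Slimit}, the vector $v_\eta=(S\Sigma_\eta S)^{-1}Sz$ converges, and
\[
P_Ev_\eta\to R^{-1}\sum_iy_i .
\]
In particular $\Sigma_\eta^{-1}z=Sv_\eta$ is bounded. So $\sum_a|\hat z_a|$ is bounded, and $U_n\to0$. For the added atoms,
\[
\eta\hat z_i=\eta z_i-x_i(R_{j_i}\oplus\eta I_{E^\perp})v_\eta\ \longrightarrow\
\hat y_i:=y_i-x_iR_{j_i}R^{-1}\sum_ly_l .
\]
Thus $\eta\cR_\eta$ converges in the Hausdorff metric to the vertex set $B$ of the closed polygon with edges $\hat y_i$, taken in the order of the times $t_i$. By \eqref{F1} and \eqref{F2},
\[
|w_\eta F(\eta\cR_\eta)-wF(B)|\le M|w_\eta-w|+Mw\min\{2,d_H(\eta\cR_\eta,B)\}.
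\]
The right side does not depend on $F$. Since $w_\eta$ and $w$ are functions of $\Pi$, its conditional expectation given $\Pi$ tends to zero. By \eqref{majorant} and dominated convergence, we may therefore pass to the limit in \eqref{mecke}, uniformly in $F\in\cF(n,q,M)$.

It remains to identify the limit. For $\xi\in E^\perp$ we have $\E e^{-\langle K\xi,\xi\rangle}=e^{-\psi_0(\xi)}$. A Gaussian integral and \eqref{h} then give
\[
\E\,{\det}_{E^\perp}(K+sI)^{-1/2}=h_{\psi_0}(s).
\]
The set $B$ is independent of $\Pi$, and $F(B)$ does not depend on the order of the edges. Hence
\[
\E[wF(B)]=h_{\psi_0}(x_1+\dots+x_n)\,\Phi(x_1R_{j_1},\dots,x_nR_{j_n};F).
\]
After summation over $j\in\{1,\dots,n\}^n$ the integrand is symmetric in $x$. So its integral over $W$ is $1/n!$ times its integral over $(0,\infty)^n$, and the limit is $\Lambda_\pr(\psi_0,F)$.
\end{proof}

\end{document}
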